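\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}

\title{THE RATIONALITY PROBLEM FOR MODULI OF\\ PARAHORIC SYMPLECTIC BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a smooth projective curve of genus at least two over a
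field $k$. Consider vector bundles of rank $2n$ on $C$ with a
symplectic form taking values in a fixed line bundle, and with
parabolic, or more generally parahoric, structures at a finite set of
rational points. Theorem. The moduli space is rational over $k$
whenever one of the underlying vector bundles has odd degree. Biswas
and Hoffmann proved this in the absence of parahoric structures,
assuming that $C$ has a rational point and a line bundle of degree
zero with non-trivial square. We need neither assumption, and $k$ is
arbitrary. Over the complex numbers the theorem shows, for example,
that the moduli spaces of $Sp_{2n}$-bundles with full flags are
rational for every $n$.
\end{abstract}

\section{Introduction}

Let $k$ be a field, $C$ be a smooth projective geometrically connected
curve of genus $g\ge 2$ over $k$, and $L$ be a line bundle on $C$. A
symplectic bundle is a vector bundle $E$ of rank $2n$ on $C$ with an
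alternating form $b:E\otimes E\to L$. We allow $b$ to degenerate in
the following way. Let $S$ be a finite, possibly empty, set of closed
points of $C$ whose residue fields $k(p)$ are separable over $k$. Let
$D=\sum_{p\in S}d_p\,p$ with $0\le d_p\le n$. We say that $(E,b)$ has
\emph{type} $(n,L,D)$ if the map $E\to\cHom(E,L)$ given by $b$ has
cokernel $\bigoplus_{p\in S}k(p)^{2d_p}$. In this case
\[
\deg E=n\deg L-\deg D .
\]
Let $\cM(n,L,D)$ be the moduli stack of these pairs; isomorphisms are
required to preserve $b$. The usual symplectic bundles are those with
$D=0$.

Now choose a non-empty set $I_p\subset\{0,1,\ldots,n\}$ for each
$p\in S$. A \emph{parahoric symplectic bundle} of type $(n,L,I)$ is a
symplectic bundle of type $(n,L,\sum_p(\min I_p)\,p)$ together with,
for each $p\in S$, a flag of isotropic subspaces of dimensions
$i-\min I_p$, $i\in I_p$, in the non-degenerate space
$\overline{E}_p=E|_p/\ker(b|_p)$. Let $\cP(n,L,I)$ be the moduli stack
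of these objects. If $0\in I_p$ for all $p$, they are the
quasi-parabolic symplectic bundles. In general the sets $I_p$ label
the conjugacy classes of parahoric subgroups of $Sp_{2n}$; for
parahoric bundles see \cite{PR,He,BS}. We call the type $(n,L,I)$
\emph{odd} if there are $d_p\in I_p$ such that
\[
n\deg L-\sum_{p\in S}d_p\deg p\quad\text{is odd.}
\]
This is the symplectic counterpart of the condition that rank and
degree be coprime. The problem studied here is whether the moduli
spaces of odd type are rational over $k$.

For vector bundles the corresponding question has a satisfactory
answer. For symplectic bundles one case is known.

\begin{theorem}[King and Schofield \cite{KS}, Hoffmann \cite{Ho}]
\label{t1.1}
Assume that $k$ is infinite and $C(k)\ne\emptyset$. The moduli space
of stable vector bundles of rank $r$ and determinant $L$ is rational
over $k$ if $r$ and $\deg L$ are coprime. With parabolic structures at
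rational points, it is rational if $r$, $\deg L$ and all the
multiplicities have no common factor.
\end{theorem}

\begin{theorem}[Biswas and Hoffmann \cite{BH1}] \label{t1.2}
Assume that $C(k)\ne\emptyset$ and that $C$ has a line bundle $\xi$ of
degree $0$ with $\xi^{\otimes2}\not\simeq\cO_C$. If $n\deg L$ is odd,
the moduli space of stable symplectic bundles of type $(n,L,0)$ is
rational over $k$.
\end{theorem}

The parabolic part of Theorem \ref{t1.1} extends work of Boden and
Yokogawa \cite{BY}. On the symplectic side, Poincar\'e families are
studied in \cite{BH2}, the Brauer groups of the parabolic moduli
spaces are computed in \cite{BCD}, and Dubey and Pawar \cite{DP} prove
that the stack of symplectic bundles on a curve with a rational point
is $\mathbb{A}^1$-connected. Our main result is the following.

\begin{theorem} \label{t1.3}
Let $(n,L,I)$ be an odd type. Assume that $k$ is infinite or that all
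points of $S$ are $k$-rational. Then $\cP(n,L,I)$ has a dense open
substack isomorphic to $U\times B\mu_2$, where $U$ is an open subset
of an affine space over $k$.
\end{theorem}

It follows that a coarse moduli space of any non-empty open substack
of $\cP(n,L,I)$ is rational over $k$. This applies to the bundles
which are stable for a given system of weights, so we shall simply
speak of ``the moduli space''. We single out three consequences.

\begin{theorem} \label{t1.4}
Let $k$ be any field and $n\ge1$.

{\rm (1)} If $n\deg L$ is odd, the moduli space of symplectic bundles
of type $(n,L,0)$ is rational over $k$.

{\rm (2)} For all $n$ and $L$, the moduli space of such bundles with
isotropic flags at rational points is rational over $k$, provided that
one of the flags contains a subspace of odd dimension.

{\rm (3)} For all $n$ and $L$, the moduli space of such bundles with a
symplectic frame at a rational point is rational over $k$.
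\end{theorem}

Part (1) removes both hypotheses on $C$ from Theorem \ref{t1.2}. When
$n\deg L$ is even, parts (2) and (3) are not covered by Theorem
\ref{t1.2} even for $k=\mathbb{C}$. We make no claim about the coarse
moduli spaces of types which are not odd. For the stacks, however, the
next result holds without any parity condition.

\begin{theorem} \label{t1.5}
Let $k$ be any field and $n\ge1$. Let $V$ be a vector bundle of weight
one on a dense open substack of $\cM(n,L,D)$. If
$\rk V\ge 4n(g-1)+\deg D$, then the total space of $V$ is rational
over $k$.
\end{theorem}

Here is the idea of the proof of Theorem \ref{t1.3}. Fix a linear form
$\lambda$ on $H^0(L)$. If $\deg E$ is odd and $H^1(E)=0$, then
$\lambda\circ b$ is an alternating form on the odd-dimensional space
$H^0(E)$, so it has a non-zero radical. We show that, for suitable
$\lambda$ and general $E$, the radical is spanned by one nowhere
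vanishing section $s$. The pair $(E,s)$ is rebuilt from the bundle
$s^\perp/\cO_Cs$ of rank $2n-2$ and two extension classes. Once a
regular differential attached to $s$ is fixed, the condition that $s$
lie in the radical is linear in the first class and affine-linear in
the second. Theorem \ref{t1.5} then finishes the proof.

The strategy of finding a canonical line subbundle and passing to rank
$2n-2$ is that of \cite{BH1}, and the use of weights comes from
\cite{KS,Ho}. Taking the radical of an alternating form in odd
dimension is a device used by Shepherd-Barron \cite{SB} for plane
curves; the parity behind it is of the kind studied by Mumford
\cite{Mu}. The point of our construction is that $\lambda$ requires no
rational point of $C$ and works for degenerate forms. Degenerate forms
in turn convert an isotropic subspace of odd dimension into a change
in the parity of the degree.

Note that stable rationality is much easier than rationality. If
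$\deg E$ is odd, the determinant of the cohomology of $E$ is a line
bundle of weight one. Theorem \ref{t1.5}, applied to a sum of copies
of it, shows that the moduli space is stably rational. When $k$ is
finite and $S$ contains a point which is not rational, this is all
that we claim.

Section 2 collects some standard tools. Section 3 describes the stacks
$\cM(n,L,D)$ and their general members. Theorem \ref{t1.5} is proved
in Section 4. The section $s$ is constructed in Section 5, and
Theorems \ref{t1.3} and \ref{t1.4} are proved in Section 6.

\medskip
Notation and terminology. We write $K$ for the canonical bundle of
$C$, $E^*$ for the dual of $E$, and $E^\vee=\cHom(E,L)$. We embed $E$
in $E^\vee$ by $y\mapsto b(\cdot,y)$, so that $b$ extends to the
evaluation pairing $E\otimes E^\vee\to L$. Orthogonal sums are written
with $\perp$. An irreducible stack is \emph{rational} if a dense open
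substack is isomorphic to an open subset of an affine space. The group
scheme $\mu_2$ acts on every $(E,b)$ by scalars. A vector bundle $V$
on an open substack of $\cM(n,L,D)$ has \emph{weight one} if each
$\zeta\in\mu_2$ acts on it as multiplication by $\zeta$. Its total
space is $\Tot(V)$. Semistability, and all statements about general
objects, refer to the algebraic closure $\bar k$.

\section{Preliminaries}

The following facts will be needed.

\begin{theorem}[see Hoffmann \cite{Ho}] \label{t2.1}
Let $F_1$, $F_2$ be vector bundles on $C\times T$, where $T$ is of
finite type over $k$. The stack of extensions of $F_2$ by $F_1$ is
smooth over $T$ of relative dimension $-\chi(F_2^*\otimes F_1)$, with
geometrically irreducible fibres. If $H^0(F_2^*\otimes F_1)=0$ on all
fibres, it is the total space of the vector bundle with fibres
$H^1(F_2^*\otimes F_1)$.
\end{theorem}

\begin{theorem}[cf.\ \cite{KS,Ho}] \label{t2.2}
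Let $V$, $W$ be vector bundles of weight one on a $\mu_2$-gerbe over a
variety $M$ of positive dimension, with $\rk V\ge\rk W$. If $\Tot(W)$
is rational, so is $\Tot(V)$.
\end{theorem}

\begin{proof}
The bundle $\cHom(V,W)$ descends to $M$. The surjective maps form a
non-empty open subset of its generic fibre, and $k(M)$ is infinite.
Hence there is a surjection $V\to W$ over a dense open set. It makes
$\Tot(V)$ a torsor under a vector bundle over $\Tot(W)$.
\end{proof}

\begin{theorem}[Lang and Nishimura \cite{Ni}] \label{t2.3}
A proper variety over $k$ which receives a rational map from an affine
space over $k$ has a $k$-point.
\end{theorem}

\begin{lemma} \label{l2.4}
Let $A$ be a line bundle on $C$ with $\deg A>4g-2$. Then a general
extension of $A$ by $\cO_C$ is semistable. If $k$ is finite and
$\deg A$ is odd, there is a semistable bundle of rank $2$ and
determinant $A$ defined over $k$.
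\end{lemma}

\begin{proof}
We use the basic theory of semistable bundles \cite{Se}. Over $\bar k$
there is a semistable bundle of rank $2$ and determinant $A$. It is
globally generated, so it has a nowhere vanishing section. Since
semistability is open, the first assertion follows. Thus
$\Ext^1(A,\cO_C)$ maps rationally to the projective moduli space of
these bundles, which has a $k$-point by Theorem \ref{t2.3}. In odd
degree this point is stable. It comes from a bundle over $k$ because
the Brauer group of a finite field is zero.
\end{proof}

\begin{lemma} \label{l2.5}
Let $\cM$ be a smooth irreducible stack over $\bar k$ and $\cH$ be a
vector bundle on $C\times\cM$. Fix $m\in\cM(\bar k)$ and a first-order
deformation of $m$. Let $h$ be the dimension of the space of sections
of $\cH_m$ which lift to this deformation. Then $h^0(\cH_{m'})\le h$
for general $m'\in\cM$.
\end{lemma}

\begin{proof}
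By smoothness the deformation extends to $\bar k[[\epsilon]]$. The
sections of $\cH$ over this ring form a free module, whose rank is the
value of $h^0$ at the generic point. Its reduction modulo $\epsilon$
embeds in $H^0(\cH_m)$ and consists of sections which lift. Now use
semicontinuity.
\end{proof}

\section{The stacks $\cM(n,L,D)$}

In this section we relate bundles of rank $2n$ to bundles of rank
$2n-2$. We allow $n=0$, in which case the stack is a point.

\begin{defn} \label{d3.1}
An object of $\cM(n,L,D)$ over a scheme $T$ is a vector bundle $E$ of
rank $2n$ on $C\times T$ with an $L$-valued alternating form, such
that the cokernel of $E\to E^\vee$ is a direct sum of locally free
$\cO_{p\times T}$-modules of rank $2d_p$, $p\in S$.
\end{defn}

This is a locally closed condition on $(E,b)$, so $\cM(n,L,D)$ is an
algebraic stack locally of finite type over $k$. Let $t$ be a local
equation of $p$. Near a point of $p\times T$ we can split off $n-d_p$
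hyperbolic planes, and the remaining form is $t$ times a
non-degenerate form. Thus $E$ is locally an orthogonal sum of planes
$\langle e_j,f_j\rangle$, $1\le j\le n$, with
\begin{equation} \label{3-1}
b(e_j,f_j)=t\ \ (j\le d_p),\qquad b(e_j,f_j)=1\ \ (j>d_p).
\end{equation}

For a line bundle $N$ on $C$ and a point $p\in S$ there are
isomorphisms
\begin{align}
\cM(n,L,D)&\simeq\cM(n,L\otimes N^2,D), \label{3-2}\\
\cM(n,L,D)&\simeq\cM(n,L(-p),D+(n-2d_p)p). \label{3-3}
\end{align}
The first sends $E$ to $E\otimes N$. The second sends $E$ to the sheaf
of sections whose value at $p$ lies in $\ker(b|_p)$. By \eqref{3-1} it
replaces $d_p$ by $n-d_p$, and applying it twice gives $E(-p)$. Both
isomorphisms respect the action of $\mu_2$ and the parity of $\deg E$.
When $n\ge1$, we can use \eqref{3-3} to arrange that $d_p<n$ for all
$p$.

\begin{defn} \label{d3.2}
Let $n\ge1$ and $d_p<n$ for all $p$. A section $s$ of $E$ is
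\emph{unimodular} if $b(s,\cdot):E\to L$ is surjective. Let $\cX$ be
the stack of triples $(E,b,s)$ with $(E,b)$ of type $(n,L,D)$ and $s$
unimodular. Put $\cM'=\cM(n-1,L,D)$, and let $\cY$ be the stack of
objects $F$ of $\cM'$ together with an extension of $L$ by $F$.
\end{defn}

For a triple in $\cX$, the bundle $F=s^\perp/\cO s$ has type
$(n-1,L,D)$, and $E/\cO s$ is an extension of $L$ by $F$. This defines
morphisms $\cX\to\cY\to\cM'$.

\begin{theorem} \label{t3.3}
Both morphisms are smooth and surjective, with geometrically
irreducible fibres. If $\deg L>0$, then $\cX\to\cY$ is a torsor under
the vector space $H^1(L^{-1})$. Over the locus where
$H^0(F\otimes L^{-1})=0$, the stack $\cY$ is the total space of the
vector bundle of weight one with fibres $H^1(F\otimes L^{-1})$.
\end{theorem}

\begin{proof}
The assertions on $\cY\to\cM'$ follow from Theorem \ref{t2.1}.

Let $F$ be an object of $\cM'$ over an affine scheme $T$. Put
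$E_0=(\cO e\oplus L)\perp F$, where $b(e,y)=y$ for $y\in L$. The local
isometries of $E_0$ which fix $e$ and induce the identity on
$e^\perp/\cO e=F$ are
\begin{equation} \label{3-4}
e\mapsto e,\quad x\mapsto x-b(x,u)e,\quad y\mapsto y+u(y)+c(y)e
\qquad(x\in F,\ y\in L),
\end{equation}
where $u\in F\otimes L^{-1}$ and $c\in L^{-1}$. They form a central
extension
\[
0\to L^{-1}\to H_F\to F\otimes L^{-1}\to0 .
\]
A triple $(E,b,s)$ with $s^\perp/\cO s=F$ is locally isomorphic to
$(E_0,b,e)$: choose a local section $y$ such that $b(s,y)$ generates
$L$, and split off the plane $\langle s,y\rangle$. So such triples are
the same as $H_F$-torsors on $C\times T$, and $\cX\to\cY$ takes the
induced torsor under $F\otimes L^{-1}$.

Since $H^2(C\times T,L^{-1})=0$, every torsor under $F\otimes L^{-1}$
lifts to $H_F$. The choice of one lift identifies the stack of all
lifts with the stack of $L^{-1}$-torsors, that is, of extensions of
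$L$ by $\cO$. Apply Theorem \ref{t2.1} again.
\end{proof}

\begin{theorem} \label{t3.4}
Let $n\ge1$ and $\cM=\cM(n,L,D)$.

{\rm (1)} The stack $\cM$ is smooth and geometrically irreducible, of
dimension
\[
n(2n+1)(g-1)+2\sum_{p\in S}d_p(n-d_p)\deg p .
\]

{\rm (2)} Let $N$ be a line bundle. For general $E\in\cM$, one of the
spaces $H^0(E\otimes N)$ and $H^1(E\otimes N)$ is zero.

{\rm (3)} A general $E\in\cM$ has only scalar endomorphisms. Hence a
dense open substack of $\cM$ is a $\mu_2$-gerbe over a variety.
\end{theorem}

\begin{proof}
We may assume that $k=\bar k$.

Step 1. We prove (1) by induction on $n$. By \eqref{3-3} assume that
$d_p<n$ for all $p$. Let $\cU\subset\cM$ be a non-empty quasi-compact
open substack. By \eqref{3-2} we may assume that every $E\in\cU$ is
globally generated with $H^1(E)=0$. At each point of $C$, the
vanishing of $b(s,\cdot)$ imposes at least two linear conditions on
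$s\in H^0(E)$. So a general section is unimodular. Thus the inverse
image of $\cU$ in $\cX$ is open in a vector bundle over $\cU$ and maps
onto $\cU$. By Theorem \ref{t3.3} and induction, $\cX$ is smooth and
irreducible. Hence so is $\cU$, and so is $\cM$. Finally
\[
\dim\cM-\dim\cM'=-\chi(F\otimes L^{-1})-\chi(L^{-1})-\chi(E)
=(4n-1)(g-1)+2\deg D .
\]

Step 2. List the points of $D$ with multiplicity, equal points being
consecutive, and distribute them cyclically into $n$ divisors. This
writes $D=D_1+\cdots+D_n$ with reduced divisors whose degrees differ
by at most one. For $1\le j\le n$ choose a general line bundle $A_j$
of degree $\lfloor\frac12\deg L(-D_j)\rfloor$, and put
$A_{n+j}=L(-D_j)\otimes A_j^{-1}$. With the obvious form,
$E=\bigoplus_{i=1}^{2n}A_i$ has type $(n,L,D)$.

The degrees of the $A_i$ differ by at most one. So the numbers
$\chi(A_i\otimes N)$ are all $\ge0$ or all $\le0$. Each
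$A_i\otimes N$ is general in its degree, and (2) follows by
semicontinuity.

\medskip
Step 3. For $i\ne i'$ the line bundle $A_i^{-1}\otimes A_{i'}$ is
general of degree at most $1\le g-1$, so it has no sections. Hence
every endomorphism of $E$ is a diagonal matrix
$u=\mathrm{diag}(u_i)$.

Let $\mathfrak{g}$ be the sheaf of endomorphisms $\xi$ of $E$ with
$b(\xi x,y)+b(x,\xi y)=0$. For $i\ne i'$ the projection
$\mathfrak{g}\to A_i^{-1}\otimes A_{i'}$ is non-zero, hence surjective
on $H^1$. If $\deg A_{i'}\le\deg A_i$, then
$H^1(A_i^{-1}\otimes A_{i'})\ne0$. Choose $\xi\in H^1(\mathfrak{g})$
whose components $\xi_{ii'}$ in all these spaces are non-zero. It
defines a first-order deformation of $(E,b)$. If $u$ lifts to this
deformation, then $(u_i-u_{i'})\xi_{ii'}=0$ for all $i\ne i'$, so $u$
is a scalar. By Lemma \ref{l2.5} a general $E$ is simple. On the open
substack of simple bundles, the automorphism group scheme of $(E,b)$
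is $\mu_2$.
\end{proof}

\section{The rationality of vector bundles of weight one}

In this section we prove Theorem \ref{t1.5} by induction on $n$. The
field $k$ is arbitrary.

\medskip
Step 1. By \eqref{3-3} we may assume that $d_p<n$ for all $p$; this
does not increase $\deg D$. Put $\theta=\deg D/(n-1)$ if $n\ge2$. If
$n=1$, then $D=0$ and we put $\theta=0$. Let $\delta=\deg L-(2g-2)$.
Taking for $N$ in \eqref{3-2} a power of $K$, we may assume that
\[
\theta<\delta\le\theta+4g-4 .
\]
Then $\deg L\ge2g-1$. For $E$ of type $(n,L,D)$ and $F$ of type
$(n-1,L,D)$ we get
\begin{equation} \label{4-1}
\begin{aligned}
\chi(F)&=(n-1)\delta-\deg D\ge0,\\
\chi(E)&=n\delta-\deg D\le4n(g-1)+\theta\le\rk V,\\
-\chi(F\otimes L^{-1})&=(n-1)(\delta+4g-4)+\deg D
\ge4(n-1)(g-1)+\deg D .
\end{aligned}
\end{equation}

\medskip
Step 2. We claim that, over $\bar k$, some $E$ with $H^1(E)=0$ has a
unimodular section.

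We have $h^0(L)\ge g$ and $H^1(L)=0$. Choose $g$ general points of
$C$. Evaluation at these points maps $H^0(K)$ isomorphically, and
$H^0(L)$ surjectively, onto $\bar k^g$. The sum of the $g$ evaluations
is an element of $H^0(K\otimes L)^*=\Ext^1(L,\cO_C)$. For the
corresponding extension $E_1$, the connecting map
$H^0(L)\to H^1(\cO_C)=H^0(K)^*$ is surjective. So $H^1(E_1)=0$. By
\eqref{4-1} and Theorem \ref{t3.4}(2), a general $F$ has $H^1(F)=0$.
The bundle $E=E_1\perp F$ proves the claim.

Let $W$ be the vector bundle with fibres $H^0(E)$ on the locus where
$H^1(E)=0$. It has weight one. By the claim, the irreducible stacks
$\Tot(W)$ and $\cX$ have a common non-empty open substack.

\medskip
Step 3. If $n=1$, then $\cY$ is a point. Let $n\ge2$. By \eqref{4-1}
and Theorem \ref{t3.4}(2), a general $F$ has
$H^0(F\otimes L^{-1})=0$. Hence $\cY$ is birational to the total space
of a bundle of weight one on $\cM'$, of rank at least
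$4(n-1)(g-1)+\deg D$. By induction $\cY$ is rational.

In both cases $\cX$ is rational by Theorem \ref{t3.3}, and so is
$\Tot(W)$. Since $\rk W=\chi(E)\le\rk V$, Theorem \ref{t3.4} and
Theorem \ref{t2.2} show that $\Tot(V)$ is rational. \qed

\section{A canonical section in odd degree}

In this section $n\deg L-\deg D$ is odd, and $k$ is infinite or all
points of $S$ are $k$-rational.

\medskip
Step 1. We normalize the type. By \eqref{3-3} assume that $d_p<n$ for
all $p$. If $\deg L$ is now even, then $\deg D$ is odd. So there is a
point $p$ for which $d_p$ and $\deg p$ are odd. Applying \eqref{3-3}
at $p$ makes $\deg L$ odd and replaces $d_p$ by $n-d_p<n$. Thus we may
assume that
\[
\deg L\text{ is odd},\qquad d_p<n\ \text{ for all }p .
\]
For $1\le j\le n$ let $P_j$ be the sum of the points $p$ with
$d_p>n-j$, and put $L_j=L(-P_j)$. Then
\[
0=P_1\le P_2\le\cdots\le P_n,\qquad D=P_1+\cdots+P_n .
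\]
By \eqref{3-2} we may also assume that $\deg L_j>6g-4$ for all $j$.

\medskip
Step 2. An element $\lambda$ of
$H^0(L)^*=\Ext^1(L\otimes K^{-1},\cO_C)$ defines an extension
\[
0\to\cO_C\,e_0\to\Gamma\to L\otimes K^{-1}\to0 .
\]
Let $\Gamma_j\subset\Gamma$ be the inverse image of
$L_j\otimes K^{-1}$. It is the extension defined by the restriction
$\lambda_j$ of $\lambda$ to $H^0(L_j)$. We claim that, possibly after
increasing $\deg L$ by \eqref{3-2}, we can choose $\lambda$ over $k$
so that
\begin{equation} \label{5-1}
\Gamma_1,\ldots,\Gamma_n\ \text{ are semistable.}
\end{equation}

The maps $\lambda\mapsto\lambda_j$ are surjective. So if $k$ is
infinite, the claim follows from Lemma \ref{l2.4}.

Let $k$ be finite. Number the points $p_1,p_2,\ldots$ of $S$ so that
$d_{p_1}\ge d_{p_2}\ge\cdots$. By Lemma \ref{l2.4} there is a
semistable bundle $G_0$ over $k$ of rank $2$ and determinant
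$L\otimes K^{-1}$. We choose $k$-rational lines
$l_i\subset G_0|_{p_i}$ successively, so that all the bundles
\[
G_i=\{x\in G_{i-1}:x(p_i)\in l_i\}
\]
are semistable. If $\deg G_{i-1}$ is odd, any line will do. If
$\deg G_{i-1}=2a$, then $l_i$ must avoid the line subbundles of degree
$a$. Over $\bar k$ there are at most two of them, unless
$G_{i-1}\simeq A\oplus A$. In the latter case
$G_{i-2}\simeq A(p_{i-1})\oplus A$ would not be semistable. Since
$\mathbb{P}^1(k)$ has at least three points, $l_i$ exists.

By weak approximation in $\mathbb{P}^1(k(C))$, infinitely many line
subbundles of $G_0$ over $k$ pass through all the $l_i$. Only finitely
many have positive degree, because $k$ is finite. Choose one, say
$N^{-1}$, with $\deg N\ge0$. Replace $L$ by $L\otimes N^2$ and put
$\Gamma=G_0\otimes N$. Each $\Gamma_j$ is then one of the bundles
$G_i\otimes N$. This proves the claim. From now on $L$ and $\lambda$
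are fixed.

\medskip
Step 3. Let $(E,b)$ be an $L$-valued symplectic bundle of any rank and
type. Let $\beta_E=\lambda\circ b$, an alternating form on $H^0(E)$.
Let $\cH_E\subset\cHom(\Gamma,E^\vee)$ be the subsheaf of maps $f$
with $f(e_0)\in E$. Evaluation at $e_0$ gives an exact sequence
\begin{equation} \label{5-2}
0\to E^*\otimes K\to\cH_E\to E\to0 .
\end{equation}
By Serre duality, its connecting map
$H^0(E)\to H^1(E^*\otimes K)=H^0(E)^*$ is $\pm\beta_E$. Hence, if
$H^1(E)=0$, the map $f\mapsto f(e_0)$ identifies $H^0(\cH_E)$ with the
radical of $\beta_E$. The same holds in families.

For $f\in H^0(\cH_E)$, the map $y\mapsto b(f(e_0),f(y))$ from $\Gamma$
to $L$ kills $e_0$. So it factors through $L\otimes K^{-1}$ and
defines
\[
\omega(f)\in H^0(K),\qquad\text{with }\ \omega(af)=a^2\omega(f)
\ \text{ for scalars }a.
\]
Polarizing gives a pairing $\cH_E\otimes\cH_E\to K$, namely
\begin{equation} \label{5-3}
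\langle f,f'\rangle:\ y\mapsto b(f(e_0),f'(y))+b(f'(e_0),f(y)).
\end{equation}

In Steps 4--6 we work over $\bar k$ and prove the following statement.

\begin{theorem} \label{t5.1}
There is a bundle $(E,b)$ of type $(n,L,D)$ over $\bar k$ such that
\begin{enumerate}
\item[{\rm (i)}] $H^1(E)=0$, and $H^0(\cH_E)$ is spanned by one
non-zero element $f$;
\item[{\rm (ii)}] $s=f(e_0)$ is unimodular, and
$H^1(s^\perp/\cO s)=0$;
\item[{\rm (iii)}] $\omega(f)\ne0$.
\end{enumerate}
\end{theorem}

Step 4. Let $E_j$ be a general member of $\cM(1,L_j,0)$. We claim that
$\dim\Hom(\Gamma_j,E_j)\le1$. We also claim that, if $\deg L_j$ is
odd, any non-zero $f:\Gamma_j\to E_j$ is injective and $f(e_0)$
vanishes nowhere.

We bound the dimension of the stack of pairs $(E,f)$ with
$E\in\cM(1,L_j,0)$ and $0\ne f\in\Hom(\Gamma_j,E)$.

Suppose that $f$ is injective. The pair is determined by
$\det f\in H^0(K)$ and by the sheaf $E\supset\Gamma_j$. This sheaf is
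obtained by $2g-2$ successive elementary modifications at the zeros of
$\det f$, each chosen in a projective line. So these pairs have
dimension at most $g+(2g-2)=3g-2$. If $f(e_0)$ vanishes at a point
$x$, then $x$ is a zero of $\det f$, and the first modification can be
taken at $x$ in the direction of $e_0$. Such pairs have dimension at
most $3g-3$.

Suppose that $f$ has rank one. Its image is a quotient line bundle $B$
of $\Gamma_j$. Put $a=2\deg B-\deg\Gamma_j$. By \eqref{5-1} we have
$a\ge0$, and $a$ is odd if $\deg L_j$ is odd. The quotients with given
$a$ form a scheme whose tangent spaces have dimension
\[
h^0(B^2\otimes(\det\Gamma_j)^{-1})\le\max(a,1).
\]
Let $B(Z)$ be the saturation of $B$ in $E$, where $Z$ is an effective
divisor of degree $z$. For fixed $B$ and $Z$, the pair is an extension
of $L_j\otimes B(Z)^{-1}$ by $B(Z)$. By Theorem \ref{t2.1} these
extensions form a stack of dimension $3g-3-a-2z$. So the pairs with
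given $a$ and $z$ have dimension at most
\[
3g-3+\max(a,1)-a-z .
\]
This is at most $3g-2$, and at most $3g-3$ if $a$ is odd.

Now $\cM(1,L_j,0)$ has dimension $3g-3$. If
$\dim\Hom(\Gamma_j,E_j)=h\ge1$ for general $E_j$, the corresponding
pairs have dimension $3g-3+h$. Both claims follow.

By Theorem \ref{t3.4}(2) we have $H^1(E_j)=0$. Step 3, applied to
$L_j$ and $\lambda_j$, identifies $\Hom(\Gamma_j,E_j)$ with the
radical of $\beta_{E_j}$. The dimension of this radical is congruent
to $h^0(E_j)$, hence to $\deg L_j$, modulo $2$. Regard $E_j$ as a
bundle of type $(1,L,P_j)$. Then $E_j^\vee=E_j(P_j)$, and every map
$\Gamma_j\to E_j$ extends to a map $\Gamma\to E_j^\vee$. We conclude:
\begin{itemize}
\item if $\deg L_j$ is even, then $H^0(\cH_{E_j})=0$;
\item if $\deg L_j$ is odd, then $H^0(\cH_{E_j})$ is spanned by an
injective map $f_j$, and $f_j(e_0)$ is a nowhere vanishing section of
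$E_j$.
\end{itemize}

Step 5. Let $i\ne j$ be such that $\deg L_i$ and $\deg L_j$ are odd.
We claim that a general bundle $G'$ of type $(2,L,P_i+P_j)$ has
$H^1(G')=0$ and $H^0(\cH_{G'})=0$.

Let $G=E_i\perp E_j$. Then $H^1(G)=0$, and $H^0(\cH_G)$ has the basis
$f_i,f_j$. Choose a general point $x\in C$ and a local parameter $t$
at $x$. Trivialize $L$ and $(G,b)$ near $x$. Extend $e_0$ to a basis
$e_0,e_1$ of $\Gamma|_x$. The four vectors
$f_i(e_0),f_i(e_1),f_j(e_0),f_j(e_1)$ form a basis of $G|_x$. So there
is $v\in G|_x$ with
\[
b(v,f_i(e_0))=b(v,f_j(e_1))=1,\qquad
b(v,f_i(e_1))=b(v,f_j(e_0))=0 .
\]
Let $\xi(w)=b(v,w)v$. Then $1+\epsilon t^{-1}\xi$ is an isometry on a
punctured neighbourhood of $x$. Regluing by it gives a first-order
deformation of $(G,b)$.

Suppose that $f\in H^0(\cH_G)$ lifts to this deformation. Then the
principal part $t^{-1}\xi f$ has class zero in $H^1(\cH_G)$. By the
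residue theorem, $\langle\xi f,f'\rangle$ vanishes at $x$ for every
$f'\in H^0(\cH_G)$. By \eqref{5-3} this says that
\[
b(v,f(e_0))\,b(v,f'(e_1))-b(v,f(e_1))\,b(v,f'(e_0))=0 .
\]
Write $f=a_if_i+a_jf_j$. Taking $f'=f_j$ gives $a_i=0$, and taking
$f'=f_i$ gives $a_j=0$. The claim follows from Lemma \ref{l2.5}.

\medskip
Step 6. Both $\deg L_1$ and $\sum_j\deg L_j=n\deg L-\deg D$ are odd.
So the number of indices $j\ge2$ with $\deg L_j$ odd is even. Group
these indices in pairs. In $E_2\perp\cdots\perp E_n$, replace each
such pair of summands by a bundle $G'$ from Step 5. We get a bundle
$F$ of type $(n-1,L,D)$ with $H^1(F)=0$ and $H^0(\cH_F)=0$.

Put $E=E_1\perp F$ and $f=f_1$. Since $P_1=0$, the nowhere vanishing
section $s=f_1(e_0)$ is unimodular, and $s^\perp/\cO s\simeq F$.
Finally $\omega(f)=\det f_1\ne0$. This proves Theorem \ref{t5.1}. \qed

\section{The rationality of the moduli spaces of odd type}

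In Steps 1--4 we keep the assumptions and the normalizations of
Section 5, and we prove Theorem \ref{t1.3} for $\cM=\cM(n,L,D)$. Flags
are added in Step 5.

\medskip
Step 1. Consider the open substack of $\cM$ where condition (i) of
Theorem \ref{t5.1} holds. There $\beta_E$ is an alternating form of
corank one at every point. Locally it is the orthogonal sum of a
non-degenerate form and an alternating form of rank one, and the
latter is zero. So the spaces $H^0(\cH_E)$ form a line bundle $\cR$ of
weight one, compatibly with base change.

Choose a linear form $\ell$ on $H^0(K)$, defined over $k$, which does
not vanish on the element $\omega(f)$ of Theorem \ref{t5.1}. Let
$\cU\subset\cM$ be the open substack where (i) and (ii) hold and
$\ell(\omega(f))\ne0$. It is not empty, hence dense. On $\cU$ the
quadratic form $\ell\circ\omega$ trivializes $\cR^{\otimes2}$.

Let $\cZ$ be the stack of triples $(E,b,f)$ with $(E,b)\in\cU$,
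$f\in H^0(\cH_E)$ and $\ell(\omega(f))=1$. View $B\mu_2$ as the stack
of line bundles with trivialized square. Then
\begin{equation} \label{6-1}
\cZ\times B\mu_2\simeq\cU .
\end{equation}
Indeed, the map from left to right tensors $E$ with the given line
bundle. Its inverse sends $E$ to the pair consisting of
$E\otimes\cR^{-1}$, with its tautological $f$, and the line bundle
$\cR$. So it suffices to show that $\cZ$ is rational.

\medskip
Step 2. Let $\cZ'$ be the stack of triples $(E,b,f)$ with
$(E,b)\in\cM$ and $f\in H^0(\cH_E)$, such that (ii) holds and
$\ell(\omega(f))=1$. Condition (i) is not imposed. Thus $\cZ$ is a
non-empty open substack of $\cZ'$. Put
\[
\Omega=\{\omega\in H^0(K):\ell(\omega)=1\}\simeq\mathbb{A}^{g-1},
\qquad\cM'_0=\{F\in\cM':H^1(F)=0\}.
\]

For $\omega\in\Omega$ and $F\in\cM'_0$, the inclusion
$F\subset F^\vee$ and multiplication by $\omega$ give an injection
$F\otimes L^{-1}\to F^*\otimes K$. Its cokernel is a torsion sheaf of
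length
\begin{equation} \label{6-2}
r=4(n-1)(g-1)+2\deg D .
\end{equation}
We have $H^0(F^*\otimes K)=H^1(F)^*=0$. Hence
$H^0(F\otimes L^{-1})=0$, and the map
\[
H^1(F\otimes L^{-1})\to H^1(F^*\otimes K)
\]
is surjective with kernel of dimension $r$. These kernels form a
vector bundle $V$ of weight one on $\Omega\times\cM'_0$. By Theorem
\ref{t3.3}, $\Tot(V)$ is a substack of $\Omega\times\cY$.

\medskip
Step 3. We claim that $\cZ'$ is a torsor under a vector bundle over
$\Tot(V)$.

Take $\omega\in\Omega$ and a triple $(E,b,s)\in\cX$ lying over
$F\in\cM'_0$. Let $\eta\in H^1(F\otimes L^{-1})$ be its image in
$\cY$. We determine the maps $f\in H^0(\cH_E)$ with $f(e_0)=s$ and
$\omega(f)=\omega$. Put $Q=E^\vee/\cO s$. There are exact sequences
\[
0\to\cO\xrightarrow{\ s\ }E^\vee\to Q\to0,\qquad
0\to F^\vee\to Q\xrightarrow{\,b(s,\cdot)\,}L\to0 .
\]
The second is the push-out of $E/\cO s$ along $F\subset F^\vee$, so it
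depends only on $F$ and $\eta$. To give $f$ is to give
\begin{enumerate}
\item[(a)] a map $\bar f:L\otimes K^{-1}\to Q$ which lifts
$\omega:L\otimes K^{-1}\to L$, and
\item[(b)] an isomorphism of extensions between $\Gamma$ and the
pull-back $\bar f^*E^\vee$ of the first sequence.
\end{enumerate}

The obstruction to (a) is the image of $\eta$ in $H^1(F^*\otimes K)$.
So $\bar f$ exists if and only if $\eta$ lies in the fibre of $V$. It
is then unique, because $H^0(F^*\otimes K)=0$.

The isomorphism in (b) exists if and only if
\begin{equation} \label{6-3}
[\bar f^*E^\vee]=\lambda\quad\text{in }H^1(K\otimes L^{-1}).
\end{equation}
It is then unique, because $H^0(K\otimes L^{-1})=0$.

For fixed $(F,\eta)$, the triples $(E,b,s)$ form a torsor under
$H^1(L^{-1})$. By \eqref{3-4} with $u=0$, a cocycle $c$ changes the
transition maps of $E^\vee$ by $x\mapsto x+c(b(s,x))s$. This adds to
the class of $E^\vee$ in $\Ext^1(Q,\cO)$ the pull-back of $c$ along
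$Q\to L$. Hence it adds $\omega c$ to the left-hand side of
\eqref{6-3}. The map
\[
\omega:H^1(L^{-1})\to H^1(K\otimes L^{-1})
\]
is surjective, with kernel of dimension $2g-2$. So the solutions of
\eqref{6-3} form a torsor under this kernel.

The spaces $H^0$ of the four bundles $F\otimes L^{-1}$,
$F^*\otimes K$, $L^{-1}$, $K\otimes L^{-1}$ vanish. So their spaces
$H^1$ form vector bundles compatibly with base change, and the
argument is valid for families over any affine scheme. This proves the
claim. In particular $\cZ'$ is irreducible.

\medskip
Step 4. If $n=1$, then $\Tot(V)=\Omega$. If $n\ge2$, then by
\eqref{6-2} we can apply Theorem \ref{t1.5} to the type $(n-1,L,D)$
over the field $k(\Omega)$. It shows that the generic fibre of
$\Tot(V)\to\Omega$ is rational. In both cases $\Tot(V)$ is rational
over $k$. By Step 3, $\cZ'$ and $\cZ$ are rational over $k$. By
\eqref{6-1}, $\cM$ has a dense open substack $U\times B\mu_2$ with $U$
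open in an affine space.

\medskip
Step 5. Let $(n,L,I)$ be an odd type. Choose $d_p\in I_p$ such that
$n\deg L-\deg D$ is odd, where $D=\sum d_p\,p$. Let $E$ be a parahoric
bundle. For each $p$, let $\Lambda_p\subset\overline{E}_p$ be the
member of the flag of dimension $d_p-\min I_p$. Let $E'\subset E$ be
the sheaf of sections whose image in each $\overline{E}_p$ is
orthogonal to $\Lambda_p$. By \eqref{3-1}, $E'$ has type $(n,L,D)$.
This gives a morphism
\[
\cP(n,L,I)\to\cM(n,L,D).
\]

Its fibres can also be read off from \eqref{3-1}. At $p$ there are two
non-degenerate alternating spaces over $k(p)$. The first is
$\overline{E'}_p=\Lambda_p^\perp/\Lambda_p$. The second is the stalk
of $E'^\vee/E'$ at $p$, on which $b$ induces a form with values in
$L(p)/L$. The members of the flag with $i>d_p$ amount to an isotropic
flag in the first space, of dimensions $i-d_p$. The bundle $E$ and the
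members with $i<d_p$ amount to an isotropic flag in the second space,
of dimensions $d_p-i$. So the morphism is a fibre product of Weil
restrictions of bundles of isotropic flags.

The group $\mu_2$ acts trivially on flags. Hence the inverse image of
the open substack $U\times B\mu_2$ of Step 4 is $Y\times B\mu_2$ for a
variety $Y$ over $U$. A non-degenerate alternating form over a field
is hyperbolic, so its varieties of isotropic flags are rational. Their
Weil restrictions from $k(U)\otimes_kk(p)$ to $k(U)$ are rational too.
Thus $Y$ is rational over $k$, and Theorem \ref{t1.3} is proved.

\medskip
Step 6. We deduce Theorem \ref{t1.4}. Part (1) is the case
$S=\emptyset$. In part (2) we have $0\in I_p$ for all $p$, and some
$I_p$ contains an odd number. So $n\deg L-\sum d_p$ takes both
parities, and the type is odd.

For part (3), let $B\subset Sp_{2n}$ be a Borel subgroup. The stack of
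framed bundles is a $B$-torsor over the stack of bundles with a full
flag at the given point. By Theorem \ref{t1.3} the latter has a dense
open substack $U\times B\mu_2$ with $U$ rational. After shrinking $U$,
the pull-back of the torsor to $U$ is trivial, and $\mu_2$ acts on it
through the centre of $B$. So the stack of framed bundles is
birational to $U\times(B/\mu_2)$. The group $B/\mu_2$ is split
solvable, hence rational. \qed

\end{document}
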